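\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\rest}{\mathbin{\llcorner}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1.} #2\par\smallskip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Diffuse measures and bounded parabolic potentials]
{Diffuse measures and bounded potentials of nonlinear parabolic equations}
\author{Claude}
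\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q=(0,T)\times\Omega$ and $p>1$. Petitta, Ponce and Porretta showed that a
measure $\mu$ which is diffuse for the parabolic $p$-capacity is a strong limit of
measures $w_t-\Delta_pw$ with $w$ bounded. We obtain the sharp form of this theorem
in terms of a parabolic density $J_\mu$. For every $k>0$, the distance from $\mu$ to
the measures
\[
f+w_t-\Delta_pw,\qquad f\in L^1(Q),\quad |w|\le k,
\]
is exactly $\int_Q(1-2k/J_\mu)^+\,d|\mu|$. Moreover, $\mu$ itself has this form for
some $k$ if and only if $J_\mu$ is essentially bounded. This also determines which
measures have a Droniou--Porretta--Prignet decomposition $f+g_t+\chi$ with $g$
bounded. We then prove that only diffuse measures make $u_t-\Delta_pu+h(u)=\mu$
solvable for every absorption term $h$. Finally, we show that for general monotone
operators renormalized solutions need not be unique when $\mu$ is not diffuse.
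\end{abstract}

\maketitle

{\bf Key words}: {\sl parabolic capacity, diffuse measures, bounded potentials,
equations with absorption.}

\section{Introduction and main results}

Let $\Omega\subset\RR^N$ be a bounded domain, $T>0$, $p>1$ and
$Q=(0,T)\times\Omega$. We write $\cM(Q)$ for the space of finite Radon measures on
$Q$, with the norm $\|\mu\|=|\mu|(Q)$. The measures we study are the natural data for
\begin{equation}\label{lot}
\begin{cases}
u_t-\Delta_pu+h(u)=\mu&\text{in }Q,\\
u=u_0&\text{on }\{0\}\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega.
\end{cases}
\end{equation}
Here $\Delta_pu=\dive(|\nabla u|^{p-2}\nabla u)$, $u_0\in L^1(\Omega)$, and $h$ is an
\emph{absorption term}, that is, a continuous function with $h(s)s\ge0$ for large $|s|$.

Set $V=W^{1,p}_0(\Omega)\cap L^2(\Omega)$ and
$W=\{u\in L^p(0,T;V):u_t\in L^{p'}(0,T;V')\}$. The parabolic $p$-capacity
\cite{Pierre,DPP} of an open set $U\subset Q$ is
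\[
\operatorname{cap}_p(U)=\inf\big\{\|u\|_W: u\in W,\ u\ge\chi_U\text{ a.e.}\big\},
\]
and that of a Borel set is obtained by outer approximation. A measure
$\mu\in\cM(Q)$ is \emph{diffuse}, written $\mu\in\cM_0(Q)$, when it vanishes on all
Borel sets of zero capacity.

Droniou, Porretta and Prignet \cite{DPP} proved that a diffuse measure splits as
\begin{equation}\label{dec}
\mu=f+g_t+\chi\quad\text{in }\cD'(Q),
\end{equation}
with $f\in L^1(Q)$, $g\in L^p(0,T;V)$ and $\chi\in L^{p'}(0,T;W^{-1,p'}(\Omega))$.
Klimsiak and Rozkosz \cite{KR} proved that, conversely, every finite measure of this
form is diffuse. To use \eqref{dec} in \eqref{lot} one would like $g$ to be bounded.
Petitta, Ponce and Porretta observed that this is impossible for
$\mu=\delta_{t_0}\otimes b$ with $b\in L^1(\Omega)\setminus L^\infty(\Omega)$
\cite[Example~3.1]{PPP}. They found the following substitute, in which
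\[
X_0=L^p(0,T;W^{1,p}_0(\Omega))\cap L^\infty(Q).
\]
For $\mu\in\cM_0(Q)$ and $\eps>0$ there is $w\in X_0$ such that
\begin{equation}\label{app}
\|\mu-(w_t-\Delta_pw)\|\le\eps;
\end{equation}
see \cite[Theorem~1.1]{PPP} and \cite{PPP0}. A counterpart for linear nonlocal
operators is given in \cite{KR2}, where $g$ is also shown to be quasi-bounded.

These results do not say which measures admit a bounded $g$, nor how large $w$ has to
be for a given error. For the stationary Laplacian there is no obstruction: Brezis,
Marcus and Ponce \cite{BMP} write every diffuse measure as $f-\Delta v$ with
$\|v\|_\infty$ arbitrarily small. We show that in the parabolic case the obstruction
is measured exactly by one density. For $z=(t,x)$ let
$Q_r(z)=(t-r^p,t+r^p)\times B_r(x)$, and put
\begin{equation}\label{J}
J_\mu(z)=\limsup_{r\to0}\frac{|\mu|(Q_r(z))}{|B_r|},\qquad
[\mu]=\|J_\mu\|_{L^\infty(Q,|\mu|)}.
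\end{equation}
For diffuse $\mu$, the function $J_\mu$ is finite $|\mu|$-a.e.\ (Lemma~\ref{dens}).
One may think of it as the height of the jump in time that $\mu$ forces on a solution.

\begin{theorem}\label{rep}
Let $\mu\in\cM_0(Q)$ and $k>0$.
\begin{itemize}
\item[(i)] If $[\mu]<2k$, then there exist $f\in L^1(Q)$ and $w\in X_0$ such that
\begin{equation}\label{exact}
\mu=f+w_t-\Delta_pw\quad\text{in }\cD'(Q),\qquad \|w\|_\infty\le k.
\end{equation}
\item[(ii)] If $\mu$ has a decomposition \eqref{dec} with $\|g\|_\infty\le k$, then
$[\mu]\le2k$.
\end{itemize}
\end{theorem}

Note that \eqref{exact} is a particular case of \eqref{dec}. Hence \emph{$g$ can be
chosen bounded if and only if $[\mu]<\infty$}, and
\[
\inf\|g\|_\infty=\inf\|w\|_\infty=\tfrac12[\mu].
\]
We make no claim that the infima are attained. The condition $[\mu]<\infty$ cannot be
read off the time slices of $\mu$: Example~\ref{graph} gives a diffuse measure which
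charges no slice and admits no bounded $g$.

For an arbitrary diffuse measure we can then compute the best approximation at every
level $k$. Let $\cB_k$ be the set of finite measures of the form \eqref{exact}.

\begin{theorem}\label{dist}
For every $\mu\in\cM_0(Q)$ and every $k>0$,
\begin{equation}\label{formula}
\inf_{\nu\in\cB_k}\|\mu-\nu\|=\int_{\{J_\mu>2k\}}\Big(1-\frac{2k}{J_\mu}\Big)\,d|\mu|.
\end{equation}
The infimum is unchanged if $\nu$ ranges over all finite measures \eqref{dec} with
$\|g\|_\infty\le k$. Furthermore, \eqref{app} can be achieved for every $\eps>0$ with
an error belonging to $L^1(Q)$ if and only if $[\mu]<\infty$.
\end{theorem}

The right-hand side of \eqref{formula} tends to zero as $k\to\infty$, and the last
assertion applies to each element of $\cB_k$. Thus Theorem~\ref{dist} contains
\eqref{app}. It is not an independent proof of \eqref{app}, since the theory of
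\cite{PPP} is our starting point.

The proof of Theorem~\ref{rep}(i) has two main ingredients. First, a blow-up argument
shows that near a typical point $z$ most of $|\mu|$ is dominated by the Riesz measure
of a supersolution whose oscillation barely exceeds $J_\mu(z)$. Second, since
potentials cannot be added when $p\ne2$, we insert the pieces of $\mu$ one at a time
by a penalization. Just before a positive jump occurs, the penalization drives the
solution down to about $-k$, at a cost in $L^1$ that we control.

We next return to \eqref{lot}. By \cite[Theorem~1.3]{PPP}, for diffuse $\mu$ it has a
renormalized solution for every absorption term. We complete this to a
characterization. Let $T_k(s)=\max\{-k,\min\{k,s\}\}$. We call $u\in L^1(Q)$ a
\emph{solution} of the equation in \eqref{lot} if
\begin{equation}\label{energy}
T_k(u)\in X_0\quad\text{and}\quad\int_Q|\nabla T_k(u)|^p\le Ck\qquad\forall k\ge1
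\end{equation}
for some $C$, if $h(u)$ and $|\nabla u|^{p-1}$ belong to $L^1(Q)$, and if the equation
holds in $\cD'(Q)$. As usual, $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. Renormalized
solutions have these properties \cite[Section~4]{PPP}.

\begin{theorem}\label{abs}
If $\mu\in\cM(Q)$ is not diffuse, then there is an odd, increasing, continuous
function $h_0$ such that the equation in \eqref{lot} has no solution whenever
$|h(s)|\ge|h_0(s)|$ for large $|s|$. Consequently, \eqref{lot} is solvable for every
absorption term if and only if $\mu$ is diffuse.
\end{theorem}

The model for this statement is the theorem of \cite{BMP} for $-\Delta u+h(u)=\mu$.
Initial and lateral data for the heat equation are considered in \cite{AJV}. For power
nonlinearities, nonexistence was proved in \cite{BP} when $p=2$, and in \cite{Pe} for
measures concentrated on sets of zero $r$-capacity with $r>p$. We use the same type of
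cut-off functions as \cite{Pe}.

Section~\ref{s2} collects the estimates we need for bounded solutions. In
Section~\ref{s3} we study $J_\mu$ and prove Theorem~\ref{rep}(ii). Section~\ref{s4}
contains the proofs of Theorem~\ref{rep}(i) and Theorem~\ref{dist}, and
Section~\ref{s5} that of Theorem~\ref{abs}. In Section~\ref{s6} we consider more
general monotone operators. For these we show that the uniqueness theorem of
\cite{PPP} does not extend to all measures.

\section{Estimates for bounded solutions}\label{s2}

We write $a(\xi)=|\xi|^{p-2}\xi$ and $Pw=w_t-\dive a(\nabla w)$. For an open set
$D\subset\RR^{N+1}$, let $X(D)$ be the space of $w\in L^\infty(D)$ whose spatial
gradient is in $L^p(D)$. Functions and measures on $Q$ are extended by zero to
$\tQ=(-1,T)\times\Omega$. Integrable functions are identified with measures.

For $\nu\in\cM_0(Q)$, let $U^\nu\in L^1(Q)$ be the unique renormalized solution of
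$Pu=\nu$ with zero initial and boundary values; note that $U^{-\nu}=-U^\nu$. We use
the following facts from \cite{PPP}, numbered as in the arXiv version.
\begin{itemize}
\item[(F1)] $T_j(U^\nu)\in X_0$ and $PT_j(U^\nu)=\nu+e_j$ in $\cD'(\tQ)$, where
$e_j\in\cM(Q)$ and $\|e_j\|\to0$ as $j\to\infty$ (Definition~4.1 and Theorem~4.10).
In particular, if $U^\nu$ is bounded, then $U^\nu\in X_0$ and $PU^\nu=\nu$.
\item[(F2)] $\|U^\nu-U^{\nu'}\|_{L^\infty(0,T;L^1(\Omega))}\le\|\nu-\nu'\|$
(Corollary~4.9).
\item[(F3)] If $\nu\ge0$, then $U^\nu\ge0$ and $\nu+e_j\ge0$ (Theorem~4.8 and the
proof of Proposition~4.8).
\item[(F4)] A finite measure of the form \eqref{dec} with $g$ bounded is diffuse
(Proposition~3.1).
\end{itemize}
We also use that $w\in X(D)$ is continuous in $D$ whenever $Pw\in L^\infty(D)$
\cite[Chapters~III and IV]{DiB}.

Fix an even function $0\le\rho\in C_c^\infty(Q_1(0))$ with integral one. Put
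$\rho_r(t,x)=r^{-N-p}\rho(t/r^p,x/r)$ and $w_r=\rho_r*w$. Suppose that $w\in X(D)$,
$Y\in L^{p'}(D)^N$, and $w_t-\dive Y=\nu$ is a Radon measure in $D$. Let
$S\in C^2(\RR)$, and let $\varphi$ be Lipschitz with compact support in $D$.
Multiplying the mollified equation by $S'(w_r)\varphi$ and letting $r\to0$ gives
\begin{equation}\label{chain}
-\int_DS(w)\varphi_t+\int_DY\cdot\nabla(S'(w)\varphi)
=\lim_{r\to0}\int_D\rho_r*\big(S'(w_r)\varphi\big)\,d\nu .
\end{equation}
The next three lemmas are versions of standard consequences of this identity.

\begin{lemma}\label{mass}
Let $w\in X(D)$, $|w|\le M$, and $Pw=\nu_1-\nu_2$ with Radon measures
$\nu_1,\nu_2\ge0$. If $0\le\zeta\le1$ is Lipschitz with compact support in $D$, then
\[
\int_D\zeta^p\,d\nu_2\le C(p,M)\Big(\int_D\zeta^p\,d\nu_1
+\int_D\big(|\zeta_t|+|\nabla\zeta|^p\big)\Big).
\]
\end{lemma}

\begin{proof}
In \eqref{chain} take $S(s)=\frac12(s+M+1)^2$ and $\varphi=\zeta^p$. By Young's
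inequality the left-hand side is at least $-C\int(|\zeta_t|+|\nabla\zeta|^p)$. Since
$1\le S'(w_r)\le2M+1$, the right-hand side is at most
$(2M+1)\int\zeta^pd\nu_1-\int\zeta^pd\nu_2$.
\end{proof}

\begin{lemma}\label{comp}
Let $D\subset\tQ$ be open, and let $w_1,w_2\in X(D)$ satisfy $Pw_1-Pw_2\le f+\sigma$
in $\cD'(D)$, where $f\in L^1(D)$ and $\sigma\ge0$ is a finite measure. Put
$v=(w_1-w_2)^+$ in $D$ and $v=0$ elsewhere. Assume that
$v\in L^p(-1,T;W_0^{1,p}(\Omega))$, and that $v$ vanishes for $t<0$ and in a
neighborhood of $\tQ\cap\partial D$. Then, for a.e.\ $s\in(0,T)$,
\[
\int_\Omega v(s)\,dx\le\int_{\{v>0,\ t<s\}}f+\sigma(D).
\]
In particular, $w_1\le w_2$ in $D$ if $\sigma=0$ and $f\le0$ on $\{w_1>w_2\}$.
\end{lemma}

The assumptions on $v$ hold automatically if $D\Subset Q$ and $w_1\le w_2$ near
$\partial D$.

\begin{proof}
Let $Y=\chi_{\{v>0\}}(a(\nabla w_1)-a(\nabla w_2))$ and $f_0=f\chi_{\{v>0\}}$. Apply
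\eqref{chain} to $w_1-w_2$, with $\varphi\ge0$ and with convex functions $S$ such that
$0\le S'\uparrow\chi_{(0,\infty)}$. The term containing $S''$ is nonnegative because
$a$ is monotone. Hence
\[
v_t-\dive Y\le f_0+\sigma
\]
in $\cD'(D)$. As $v$ and $Y$ vanish near $\tQ\setminus D$, this holds in $\cD'(\tQ)$.

Denote by a superscript $\eta$ the convolution in time with a nonnegative mollifier.
For fixed $t$ and $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$,
\[
\int_\Omega\big((v^\eta)_t\phi+Y^\eta\cdot\nabla\phi\big)\,dx
\le\int_\Omega f_0^\eta\phi\,dx+m_\eta(t),
\]
where $m_\eta\ge0$ does not depend on $\phi$ and $\int m_\eta\,dt\le\sigma(D)$. By
density we may take $\phi=T_\eps(v^\eta(t))/\eps$. Integrate over $(-\frac12,s)$ and
let $\eta\to0$. Then drop the term $Y\cdot\nabla T_\eps(v)\ge0$ and let $\eps\to0$.
\end{proof}

\begin{lemma}\label{DG}
Let $(w_n)\subset X(D)$ be bounded in $L^\infty(D)$, let $\psi\in C(D)$ and $L\ge0$.
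Assume that $Pw_n\le f_n$, where $f_n\in L^1(D)$ and $f_n\le L$ on $\{w_n>\psi\}$. If
$(w_n-\psi)^+\to0$ in $L^1_{\rm loc}(D)$, then $(w_n-\psi)^+\to0$ in
$L^\infty_{\rm loc}(D)$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Given $z\in D$ and $\eps>0$, choose
$Q_{2r}(z)\Subset D$ on which $\psi$ oscillates by at most $\eps$, and let
$\ell=\sup_{Q_{2r}(z)}\psi$. For $i\ge0$ put
\[
\ell_i=\ell+(2-2^{-i})\eps,\qquad r_i=(1+2^{-i})r,\qquad
y_i=|\{w_n>\ell_i\}\cap Q_{r_i}(z)|.
\]
Constants below are independent of $i$ and $n$. Let $\zeta$ be a cut-off function
supported in $Q_{r_i}(z)$, equal to $1$ on $Q_{r_{i+1}}(z)$, with derivatives bounded
by $C2^i$. In \eqref{chain} let $S$ approximate $\frac12((\cdot-\ell_i)^+)^2$, and let
$\varphi$ be $\zeta^p$ times a nonincreasing approximation of $\chi_{\{t<s\}}$. With
$\phi=\zeta(w_n-\ell_i)^+$ and $m=\max\{2,p\}$, Young's inequality and the bound on
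$w_n$ give
\[
\esssup_s\int\phi(s)^m\,dx+\int_D|\nabla\phi|^p\le C2^{pi}y_i .
\]
For $q=p(N+m)/N$, the parabolic Sobolev inequality
\cite[Chapter~I, Proposition~3.1]{DiB} yields
\[
(2^{-i-1}\eps)^qy_{i+1}\le\int_D\phi^q
\le C\int_D|\nabla\phi|^p\,\Big(\esssup_s\int\phi(s)^m\,dx\Big)^{p/N}
\le C(2^{pi}y_i)^{1+p/N}.
\]
Hence $y_i\to0$ provided $y_0$ is below a threshold independent of $n$. This is the
case for large $n$, and then $w_n\le\ell+2\eps\le\psi+3\eps$ a.e.\ in $Q_r(z)$. A
finite covering concludes the proof.
\end{proof}

We now select a class of data for which all our auxiliary problems have bounded
solutions.

\begin{lemma}\label{tame}
Let $0\le\lambda\in\cM_0(Q)$. There is an increasing sequence of Borel sets $A_m$ with
$\lambda(Q\setminus A_m)\to0$ and the following properties. Call $\nu\in\cM(Q)$
\emph{tame} if $|\nu|\le\lambda\rest A_m+L\,dxdt$ for some $m$ and $L$.
\begin{itemize}
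\item[(i)] If $\nu$ is tame, then $U^\nu$ is bounded.
\item[(ii)] Let $\nu$ be tame and $k>0$. Let $H(z,s)$ be measurable in $z\in Q$ and
uniformly Lipschitz in $s$, with $H(\cdot,0)$ bounded and $H(z,s)s\ge0$ for $|s|\ge k$.
Then there is $w\in X_0$ with $w=U^{\nu-H(\cdot,w)}$ and $|w|\le M$, where $M$ does not
depend on $H$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F1) and (F3), the measures $\nu_j=PT_j(U^{2\lambda})$ are nonnegative and tend to
$2\lambda$ in norm. Let $E_j$ be the set where the density of the
$\lambda$-absolutely continuous part of $\nu_j$ is at least $1$. Then
\[
\lambda\rest E_j\le\nu_j,\qquad\lambda(Q\setminus E_j)\le\|\nu_j-2\lambda\|.
\]
Choose $j_i$ with $\lambda(Q\setminus E_{j_i})\le2^{-i}$, and put
$A_m=\bigcap_{i\ge m}E_{j_i}$.

Let $\nu$ be tame. The function $\bar u=T_{j_m}(U^{2\lambda})+Lt^+$ is bounded,
nonnegative, and satisfies $P\bar u\ge|\nu|$ in $\tQ$. Lemma~\ref{comp} gives
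$\int_\Omega(\pm T_j(U^\nu)-\bar u)^+(s)\,dx\le\|e_j\|$. Letting $j\to\infty$ we find
$|U^\nu|\le\bar u$, which is (i).

For (ii), let $M=k+\|\bar u\|_\infty$ and $\Phi(w)=U^{\nu-H(\cdot,T_M(w))}$. By (i),
$\Phi(w)\in X_0$, and by Lemma~\ref{comp},
\[
\|\Phi(w)(s)-\Phi(w')(s)\|_{L^1(\Omega)}\le C\int_0^s\|w(t)-w'(t)\|_{L^1(\Omega)}\,dt .
\]
Thus an iterate of $\Phi$ is a contraction of $L^\infty(0,T;L^1(\Omega))$, and $\Phi$
has a fixed point $w$. By the sign condition on $H$, Lemma~\ref{comp} gives
$\pm w\le k+\bar u$. Hence $T_M(w)=w$.
\end{proof}

\section{Properties of the density and the necessary condition}\label{s3}

The cylinders $Q_r(z)$ are the balls of the metric $\max\{|t-t'|^{1/p},|x-x'|\}$. The
exponent $N$ in \eqref{J} is the critical one in the comparison of Hausdorff measures
with parabolic capacity \cite{AS,MS} and, for $p=2$, with semipolar sets \cite{HN}.
The function $J_\mu$ is Borel, since $z\mapsto|\mu|(Q_r(z))$ is lower semicontinuous.
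The next lemma uses the classical covering argument for upper densities.

\begin{lemma}\label{dens}
Let $0\le\lambda\in\cM_0(Q)$. Then:
\begin{itemize}
\item[(i)] $J_\lambda<\infty$ $\lambda$-a.e.;
\item[(ii)] if $\kappa\in\cM(Q)$ and $|\kappa|(A)=0$, then $J_\kappa=0$
$\lambda$-a.e.\ on $A$;
\item[(iii)] if $F\in L^1(Q)$, then $J_F=0$ $\lambda$-a.e.;
\item[(iv)] if $\phi\in L^1(Q,\lambda)$, then $J_{\phi\lambda}=|\phi|J_\lambda$
$\lambda$-a.e.
\end{itemize}
\end{lemma}

\begin{proof}
For finite measures $\sigma,\kappa\ge0$, an open set $G\subset Q$ and $M,\delta>0$, we
claim that
\begin{equation}\label{weak}
\sigma\big(G\cap\{J_\kappa>\delta,\ J_\sigma<M\}\big)\le5^NM\delta^{-1}\kappa(G).
\end{equation}
Indeed, each point of this set is the center of a cylinder $Q_r\subset G$ with
$\kappa(Q_r)>\delta|B_r|$ and $\sigma(Q_{5r})<M|B_{5r}|$. By Vitali's lemma there is a
disjoint subfamily whose fivefold enlargements cover the set. Summing over it gives
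\eqref{weak}.

Let $\sigma=\lambda\rest A_m$. Lemma~\ref{mass} applied to $-U^\sigma$ gives
$\sigma(Q_r(z))\le Cr^N$ whenever $Q_{2r}(z)\Subset Q$, so $J_\sigma$ is bounded. Take
$\kappa=\lambda$ and $G=Q$ in \eqref{weak}. Letting $\delta\to\infty$, and then
$m\to\infty$, we obtain (i).

We may now use \eqref{weak} with $\sigma=\lambda$. For (ii), take $G\supset A$ with
$|\kappa|(G)$ arbitrarily small. For (iii), note that bounded functions have density
zero. Thus $J_F=J_{(|F|-n)^+}$ for all $n$, while $\|(|F|-n)^+\|_{L^1}\to0$.

For (iv), let $c>0$ be rational. By (ii), the restrictions of $\lambda$ and
$\phi\lambda$ to the complement of a Borel set have density zero $\lambda$-a.e.\ on that
set. Hence $J_{\phi\lambda}\le cJ_\lambda$ $\lambda$-a.e.\ on $\{|\phi|\le c\}$, and
$J_{\phi\lambda}\ge cJ_\lambda$ $\lambda$-a.e.\ on $\{|\phi|\ge c\}$. Together with (i),
this gives (iv).
\end{proof}

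\begin{proof}[Proof of Theorem~\ref{rep}(ii)]
Write $\chi=\dive Y$ with $Y\in L^{p'}(Q)^N$. By Lemma~\ref{dens}, for $\mu^+$-a.e.\
$z=(t_0,x_0)$,
\[
\mu^-(Q_{2r}(z))+\int_{Q_{2r}(z)}\big(|f|+|Y|^{p'}\big)=o(r^N).
\]
Fix such a point and $0<\eps<1$. Take a smooth function $\varphi=\eta(t)\phi(x)$
supported in $Q_{2r}(z)$ and equal to $1$ on $Q_r(z)$, with
\[
0\le\eta,\phi\le1,\quad\int|\eta'|=2,\quad
\operatorname{supp}\phi\subset B_{(1+\eps)r}(x_0),\quad|\nabla\phi|\le\frac2{\eps r}.
\]
Then $\|\nabla\varphi\|_{L^p}\le C_\eps r^{N/p}$, so
$\int Y\cdot\nabla\varphi=o(r^N)$ by H\"older's inequality. Testing \eqref{dec} with
$\varphi$, we obtain
\[
|\mu|(Q_r(z))\le-\int_Qg\varphi_t+o(r^N)\le2k(1+\eps)^N|B_r|+o(r^N).
\]
Thus $J_\mu\le2k$ $\mu^+$-a.e. The same argument applies to $-\mu$.
\end{proof}

For $b\in L^1(\Omega)$ the measure $\mu=\delta_{t_0}\otimes b$ is diffuse
\cite[Theorem~2.15]{DPP}, and $J_\mu(t_0,x)=|b(x)|$ for a.e.\ $x$. This recovers
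\cite[Example~3.1]{PPP}. The same obstruction can occur with no mass on any slice.

\begin{example}\label{graph}
Let $\Omega=(0,1)^N$ and let $0\le b\in L^1(\Omega)$ be essentially unbounded. Denote
by $m(b,\tau)$ the image of $b\,dx$ under the map $x\mapsto(\tau(x),x)$. Let $d_n(x)$
be the $n$-th binary digit of $x_1$, and
$\Omega_n=\{x\in\Omega:2^nx_1\notin\mathbb Z\}$. Put $b_0=0$, and for $n\ge1$ choose
$b_n\in C_c^\infty(\Omega_n)$ with $\|b_n-b\|_{L^1}\le2^{-n}$. Then choose $\ell_n>0$
such that
\[
\ell_1<T/4,\quad\ell_{n+1}\le\ell_n/3,\quad\ell_n\le4^{-np},\quad
(2^n\ell_n)^{1/p}\|b_n\|_V\le2^{-n}.
\]
Set $\tau_n=T/2+\sum_{i=1}^n\ell_id_i$, $\tau=\lim\tau_n$ and $\mu=m(b,\tau)$. As $\tau$
is a strictly increasing function of $x_1$, the measure $\mu$ charges no set
$\{t\}\times\Omega$.

With $g_n=-b_n(x)\chi_{\{\tau_{n-1}(x)<t<\tau_n(x)\}}$ we have
$\|g_n\|_{L^p(0,T;V)}\le2^{-n}$ and
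\[
m(b_n,\tau_n)-m(b_{n-1},\tau_{n-1})=m(b_n-b_{n-1},\tau_{n-1})+(g_n)_t .
\]
Summing over $n$ gives $\mu=\mu'+g_t$, where $g\in L^p(0,T;V)$ and $\mu'$ is a norm
convergent sum of diffuse measures carried by slices. By \cite{KR}, $\mu$ is diffuse.

By the Borel--Cantelli lemma, for a.e.\ $x$ and all large $n$ the ball
$B_{4^{-n}}(x)$ lies in $\Omega_n$. On this ball $\tau$ oscillates by less than
$4^{-np}$. Hence $J_\mu(\tau(x),x)=b(x)$ a.e., so $[\mu]=\infty$, and no decomposition
\eqref{dec} of $\mu$ has a bounded $g$.
\end{example}

\section{The representation: proof of Theorems~\ref{rep} and \ref{dist}}\label{s4}

In this section $\mu\in\cM_0(Q)$ is fixed and $\lambda=|\mu|$. The sets $A_m$ and the
word \emph{tame} refer to Lemma~\ref{tame}.

We first identify a part of the Riesz measure of a supersolution which survives
truncation. Let $u_*(z)=\lim_{r\to0}\essinf_{Q_r(z)}u$; this function is lower
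semicontinuous. In Step~1 below, $u_*$ is bounded from below by a local supremum
estimate, as in Kuusi's proof of the lower semicontinuity of supersolutions \cite{Ku}.

\begin{proposition}\label{trunc}
Let $u\in X(Q)$ and $Pu=\sigma$, where $0\le\sigma\in\cM_0(Q)$. Then, for every
$\ell\in\RR$,
\[
P\min\{u,\ell\}\ge\sigma\rest\{u_*+J_\sigma<\ell\}\quad\text{in }\cD'(Q).
\]
\end{proposition}

\begin{proof}
The proof has two steps.

\step{1}{Blow-up at a typical point.}
We claim that, for $\sigma$-a.e.\ $z=(t,x)$,
\begin{equation}\label{blow}
\limsup_{r\to0}\ \sup_{Q_r(z)}u_r\le u_*(z)+J_\sigma(z).
\end{equation}
By Lemma~\ref{dens} we may assume that $J_\sigma(z)<\infty$ and
$J_{|\nabla u|^p}(z)=0$. Let $r_n\to0$ realize the upper limit, and put
$v_n(s,y)=u(t+r_n^ps,x+r_ny)$. Then $Pv_n=\sigma_n\ge0$, and for each $R>0$,
\begin{gather*}
\int_{Q_R(0)}|\nabla v_n|^p=r_n^{-N}\int_{Q_{Rr_n}(z)}|\nabla u|^p\to0,\\
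\limsup_n\sigma_n(Q_R(0))=\limsup_nr_n^{-N}\sigma(Q_{Rr_n}(z))\le J_\sigma(z)|B_R|.
\end{gather*}
Fix $0\le\phi\in C_c^\infty(B_1)$ with integral one, and let
$\gamma_n(s)=\int v_n(s,y)\phi(y)\,dy$. By the equation, $(\gamma_n)$ is bounded in
$BV_{\rm loc}(\RR)$. By Poincar\'e's inequality, $v_n-\gamma_n\to0$ in
$L^p_{\rm loc}(\RR^{N+1})$. So a subsequence of $(v_n)$ converges in $L^1_{\rm loc}$ to
a bounded function $\gamma(s)$ of time alone.

Since $a(\nabla v_n)\to0$ in $L^{p'}_{\rm loc}$, the measures $\sigma_n$ converge
weakly$^*$ to $\gamma'\otimes dy$. Therefore $\gamma$ is nondecreasing, and
$\gamma'((-R^p,R^p))\le J_\sigma(z)$ for every $R$. That is,
\[
\gamma(+\infty)\le\gamma(-\infty)+J_\sigma(z).
\]
Lemma~\ref{DG}, applied in $Q_2(0)$ to $-v_n$ and $\psi=-\gamma(-\infty)$, gives
\[
u_*(z)=\lim_n\essinf_{Q_1(0)}v_n\ge\gamma(-\infty).
\]
Finally,
\[
\sup_{Q_{r_n}(z)}u_{r_n}=\sup_{Q_1(0)}\rho*v_n\to\sup_{Q_1(0)}\rho*\gamma\le\gamma(+\infty).
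\]
These three relations give \eqref{blow}.

\step{2}{Proof completed.}
Let $E=\{u_*+J_\sigma<\ell\}$ and $0\le\varphi\in C_c^\infty(Q)$. In \eqref{chain} take
$S$ concave, with $S(s)=s$ for $s\le\ell$ and $S'(s)=0$ for $s\ge\ell+\delta$. The
integrand on the right is nonnegative. By \eqref{blow} it converges to $\varphi$
$\sigma$-a.e.\ on $E$. Using Fatou's lemma and $S''\le0$, we get
\[
-\int_QS(u)\varphi_t+\int_QS'(u)a(\nabla u)\cdot\nabla\varphi\ge\int_E\varphi\,d\sigma .
\]
It remains to let $\delta\to0$.
\end{proof}

\begin{definition}
Let $\theta>0$. A compact set $K\subset Q$ is \emph{$\theta$-admissible} if
$K\subset A_m$ for some $m$, and there exist an open set $G$ with
$K\subset G\subset Q$ and a function $v\in X(G)$ such that
\begin{equation}\label{barrier}
0\le v\le\theta\quad\text{and}\quad Pv\ge\lambda\rest K\quad\text{in }G.
\end{equation}
\end{definition}

\begin{lemma}\label{adm}
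Let $E\subset\{J_\mu<\theta\}$ be a Borel set and $\eta>0$. Then there is a
$\theta$-admissible set $K\subset E$ with $\lambda(E\setminus K)<\eta$.
\end{lemma}

\begin{proof}
Choose $m$ with $\lambda(Q\setminus A_m)<\eta/2$. Let $\sigma=\lambda\rest A_m$ and
$u=U^\sigma$, so that $u\in X_0$ and $J_\sigma\le J_\mu$. The sets
\[
E_c=E\cap A_m\cap\{u_*>c,\ u_*+J_\mu<c+\theta\},\qquad c\in\mathbb Q,
\]
cover $E\cap A_m$. By Proposition~\ref{trunc}, each compact subset of $E_c$ is
$\theta$-admissible, with $G=\{u_*>c\}$ and $v=\min\{u,c+\theta\}-c$. By inner
regularity, finitely many disjoint compact sets of this kind cover $E\cap A_m$ up to
measure $\eta/2$. Their union is $\theta$-admissible, because the corresponding sets
$G$ can be shrunk until they are disjoint.
\end{proof}

The next proposition adds one piece of $\lambda$ to a measure whose potential is
already under control. In part (ii) the bound on the potential hardly increases at all.

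\begin{proposition}\label{add}
Let $\nu$ be tame, with $\|U^\nu\|_\infty\le k$ for some $k>0$. Let $K$ be
$\theta$-admissible, and assume that $\nu$ is a bounded function in a neighborhood of
$K$. Put $\sigma=\lambda\rest K$ and let $0<\eps\le1$.
\begin{itemize}
\item[(i)] There exists $F\in L^\infty(Q)$ such that
\[
\|U^{\nu+\sigma-F}\|_\infty\le k+\theta+\eps,\qquad\|F\|_{L^1}\le\lambda(K).
\]
\item[(ii)] If $\theta\le2k$, and $J_\mu>\delta$ on $K$ for some $0<\delta\le1$, then
there exists $F\in L^\infty(Q)$ such that
\[
\|U^{\nu+\sigma-F}\|_\infty\le k+\eps,\qquad\|F\|_{L^1}\le C\lambda(K)/\delta,
\]
where $C$ depends only on $N$, $p$ and an upper bound for $k$.
\end{itemize}
Both statements also hold with $-\sigma$ in place of $\sigma$.
\end{proposition}

\begin{proof}
The last assertion follows by changing all signs. We may assume $\lambda(K)>0$, and we
prove (i) and (ii) together. Put $w_0=U^\nu$. Take $G\Subset Q$ and $v$ as in
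\eqref{barrier}, with $G$ so small that $\lambda(G)\le2\lambda(K)$ and that $\nu$ is a
function with $|\nu|\le L$ in $G$. Then $w_0$ is continuous in $G$.

\step{1}{A covering of $K$.}
In case (i), set $O=Z=\emptyset$. In case (ii), each $z\in K$ is the center of a
cylinder with
\[
Q_{6r}(z)\Subset G,\qquad Lr^p\le1,\qquad\lambda(Q_r(z))>\delta|B_r|.
\]
By compactness and Vitali's lemma, there are finitely many disjoint such cylinders
$Q_{r_i}(z_i)$ for which
\[
K\subset O:=\bigcup_iQ_{3r_i}(z_i)\subset Z:=\bigcup_i\overline{Q_{6r_i}(z_i)}\subset G.
\]
By disjointness, $\sum_i|B_{r_i}|\le2\lambda(K)/\delta$. Let $\zeta$ be the maximum of
standard cut-off functions of $Q_{3r_i}(z_i)$ in $Q_{6r_i}(z_i)$. Then $\zeta=1$ on $O$,
$\zeta=0$ outside $Z$, and
\begin{equation}\label{cut}
|\nu|(Z)+\int_Q\big(|\zeta_t|+|\nabla\zeta|^p\big)\le C\sum_ir_i^N
\le C(N,p)\lambda(K)/\delta .
\end{equation}

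\step{2}{The penalized problem.}
The measure $\nu\rest(Q\setminus Z)+\sigma$ is tame. For $\Lambda>0$,
Lemma~\ref{tame}(ii) provides $w=w_\Lambda\in X_0$ with $w=U^{\nu+\sigma-F}$, where
\[
F=F_1+F_2+\chi_Z\nu,\qquad F_1=\Lambda\chi_O(w+k)^+,\qquad
F_2=\Lambda\chi_{Q\setminus Z}(w-w_0).
\]
Moreover $|w|\le M$, with $M$ independent of $\Lambda$.

We have $Pw-Pw_0=\sigma-F$ in $\tQ$. Apply Lemma~\ref{comp} to the pairs $(w,w_0)$ and
$(w_0,w)$, let $s\to T$, and add the two inequalities. Since $F_2$ has the sign of
$w-w_0$, we get
\begin{equation}\label{F2}
\|F_2\|_{L^1}\le\lambda(K)+\|F_1\|_{L^1}+|\nu|(Z).
\end{equation}
In case (i) this says that $\|F\|_{L^1}\le\lambda(K)$. In case (ii), the measure $Pw$
equals $\sigma-F_1$ on $Z$. Lemma~\ref{mass} and \eqref{cut} then give
\begin{equation}\label{F1}
\|F_1\|_{L^1}\le C\lambda(K)/\delta,
\end{equation}
where $C$ depends only on $N$, $p$ and an upper bound for $\|w\|_\infty$.

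In both cases $F_1$ and $F_2$ remain bounded in $L^1(Q)$ as $\Lambda\to\infty$. Hence
$w\to w_0$ in $L^1(Q\setminus Z)$ and $(w+k)^+\to0$ in $L^1(O)$. Now
$Pw=\nu-\Lambda(w-w_0)$ in $G\setminus(K\cup Z)$, and $Pw\le0$ in $O\setminus K$. We
apply Lemma~\ref{DG} to $\pm w$ with $\psi=\pm w_0$ in the first set, and to $w$ with
$\psi=-k$ in the second. This yields
\begin{equation}\label{unif}
w\to w_0\ \text{ in }L^\infty_{\rm loc}(G\setminus(K\cup Z)),\qquad
(w+k)^+\to0\ \text{ in }L^\infty_{\rm loc}(O\setminus K).
\end{equation}

\step{3}{Bounds common to both cases.}
Fix an open set $\omega$ with $K\cup Z\subset\omega\Subset G$. By \eqref{unif}, for all
large $\Lambda$ we have $\Lambda\eps\ge L$ and $|w-w_0|\le\eps$ near $\partial\omega$.
In $\tQ\setminus\overline\omega$ we have $Pw-Pw_0=-\Lambda(w-w_0)$. Comparing $w$ with
$w_0\pm\eps$ by Lemma~\ref{comp}, we find
\[
|w|\le|w_0|+\eps\le k+\eps\quad\text{outside $\omega$ and near }\partial\omega.
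\]
In $\omega$ we have $Pw=\sigma+f$, with
$f=\chi_{Q\setminus Z}(\nu-\Lambda(w-w_0))-F_1$. Since $\Lambda\eps\ge L$, and $F_1=0$
where $w\le-k$,
\begin{equation}\label{sign}
f\le0\ \text{ on }\{w>k+\eps\},\qquad f\ge0\ \text{ on }\{w<-k-\eps\}.
\end{equation}
Comparison with the constant $-k-\eps$ in $\omega$ now shows that $w\ge-k-\eps$ in all
of $Q$.

\step{4}{The upper bound.}
In case (i), $Pw-P(k+\eps+v)\le f$ in $\omega$. By \eqref{sign} and Lemma~\ref{comp},
$w\le k+\eps+v\le k+\eps+\theta$ in $\omega$. This proves (i).

In case (ii), fix an open set $\omega'$ with $K\subset\omega'\Subset O$. By
\eqref{unif}, $w\le-k+\eps$ near $\partial\omega'$ for large $\Lambda$. As
$Pw\le\sigma\le Pv$ in $\omega'$, Lemma~\ref{comp} gives
\[
w\le-k+\eps+v\le-k+\eps+\theta\le k+\eps\quad\text{in }\omega'.
\]
In $\omega\setminus\overline{\omega'}$ we have $Pw=f$, and $w\le k+\eps$ near the
boundary of this set. By \eqref{sign} and Lemma~\ref{comp}, $w\le k+\eps$ there as well.
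Thus $\|w\|_\infty\le k+\eps\le k+1$. Using this bound in \eqref{F1}, together with
\eqref{cut} and \eqref{F2}, we obtain the estimate for $\|F\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}(i)]
Choose $k_0$ with $[\mu]<2k_0<2k$. Put $\delta=\min\{1,(k-k_0)/7\}$ and
$\delta_j=2^{-j}\delta$ for $j\ge1$.

\step{1}{Splitting of the measure.}
Let $Q=Q^+\cup Q^-$ be a Hahn decomposition for $\mu$. The two sets
$Q^\pm\cap\{J_\mu<2k_0\}$ together carry $\lambda$. Let $R$ be either of them, and
split it into
\begin{gather*}
E_0=R\cap\{J_\mu>\delta_1\},\qquad E_\infty=R\cap\{J_\mu=0\},\\
E_j=R\cap\{\delta_{j+1}<J_\mu\le\delta_j\}\quad(j\ge1).
\end{gather*}
By repeated use of Lemma~\ref{adm} we select pairwise disjoint compact sets of two
kinds.

The sets of the \emph{first kind} are the following. In $E_\infty$, take a sequence of
sets covering $\lambda$-almost all of $E_\infty$, the $n$-th being
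$\delta_n$-admissible. In each $E_j$ with $1\le j<\infty$, take one
$2\delta_j$-admissible set $K$ with $\lambda(E_j\setminus K)\le2^{-j}\delta_{j+1}$.

The sets of the \emph{second kind} are $2k_0$-admissible. For each $0\le j<\infty$, take
countably many of them inside what is left of $E_j$, covering $\lambda$-almost all of it.
On these sets $J_\mu>\delta_{j+1}$.

Enumerate the sets obtained for both choices of $R$ as $K_1,K_2,\dots$, allowing empty
sets. Then $\mu=\sum_n\mu\rest K_n$ and $\mu\rest K_n=\pm\lambda\rest K_n$. If $K_n$ is
of the first kind, let $\theta_n$ be its admissibility parameter and
$c_n=\lambda(K_n)$. If $K_n\subset E_j$ is of the second kind, let $\theta_n=0$ and
$c_n=\lambda(K_n)/\delta_{j+1}$. By construction,
\begin{equation}\label{sums}
\sum_n\theta_n\le6\delta,\qquad
\sum_nc_n\le\lambda(Q)+\frac{\lambda(Q)}{\delta_1}+2<\infty .
\end{equation}

\step{2}{Induction.}
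Put $k_n=k_{n-1}+\theta_n+\delta_n$, so that $k_0\le k_n\le k_0+7\delta\le k$. We
construct $F_n\in L^\infty(Q)$ such that the measures
$\nu_n=\sum_{i=1}^n(\mu\rest K_i-F_i)$ satisfy
\[
\|U^{\nu_n}\|_\infty\le k_n,\qquad\|F_n\|_{L^1}\le C(N,p,k)\,c_n .
\]
Start from $\nu_0=0$. The measure $\nu_{n-1}$ is tame. It is a bounded function near
$K_n$, because the compact sets $K_i$ are disjoint. We may therefore apply
Proposition~\ref{add} with the bound $k_{n-1}$ and with $\eps=\delta_n$. If $K_n$ is of
the first kind we use part (i). If it is of the second kind we use part (ii), which is
allowed since $2k_0\le2k_{n-1}$. This gives $F_n$.

\step{3}{Proof completed.}
By \eqref{sums}, the series $f=\sum_nF_n$ converges in $L^1(Q)$, and $\nu_n\to\mu-f$ in
$\cM(Q)$. By (F2), $w=U^{\mu-f}$ satisfies $|w|\le k$. By (F1), $w\in X_0$ and
$Pw=\mu-f$ in $\cD'(\tQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dist}]
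Let $\nu$ be a finite measure of the form \eqref{dec} with $\|g\|_\infty\le k$. It is
diffuse by (F4), and $[\nu]\le2k$ by Theorem~\ref{rep}(ii). Write $\nu=\phi\mu+\nu'$,
with $\phi\in L^1(Q,\lambda)$ and $\nu'\perp\lambda$. Since $|\phi|\lambda\le|\nu|$,
Lemma~\ref{dens}(iv) gives
\[
|\phi|J_\mu=J_{\phi\lambda}\le J_\nu\le2k\qquad\lambda\text{-a.e.\ on }\{\phi\ne0\}.
\]
Hence
\[
\|\mu-\nu\|\ge\int_Q|1-\phi|\,d\lambda
\ge\int_{\{J_\mu>2k\}}\Big(1-\frac{2k}{J_\mu}\Big)\,d\lambda .
\]
Conversely, let $0<k'<k$ and $\phi=\min\{1,2k'/J_\mu\}$. By Lemma~\ref{dens}(iv),
$[\phi\mu]\le2k'$, so $\phi\mu\in\cB_k$ by Theorem~\ref{rep}(i). As $k'\uparrow k$, the
norm $\|\mu-\phi\mu\|$ tends to the right-hand side of \eqref{formula}. This proves the
first two assertions.

If the error in \eqref{app} belongs to $L^1(Q)$, then $[\mu]<\infty$ by
Theorem~\ref{rep}(ii). Suppose conversely that $[\mu]<\infty$, and let $w=U^{\mu-f}$ be
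the bounded function constructed above. For $L>0$ put $w'=U^{\mu-f+T_L(f)}$. Compare
$T_j(w')$ with $w\pm Lt^+$ by Lemma~\ref{comp} and (F1), and let $j\to\infty$. This
gives $|w'-w|\le LT$. Hence $w'\in X_0$ and $\mu-Pw'=f-T_L(f)$, which tends to zero in
$L^1(Q)$ as $L\to\infty$.
\end{proof}

\section{Equations with absorption}\label{s5}

\begin{proof}[Proof of Theorem~\ref{abs}]
As $\mu$ is not diffuse, there is a compact set $K\subset Q$ with
$\operatorname{cap}_p(K)=0$ and $\mu(K)\ne0$.

\step{1}{Choice of $h_0$.}
There are functions $\psi_j\in C_c^\infty(Q)$ with $0\le\psi_j\le1$,
$\psi_j\to\chi_K$ pointwise, and
\begin{equation}\label{psi}
\|\nabla\psi_j\|_{L^p(Q)}+\|(\psi_j)_t\|_{L^{p'}(0,T;W^{-1,p'}(\Omega))+L^1(Q)}\le4^{-j}.
\end{equation}
Indeed, by \cite[Proposition~2.14]{DPP} there are smooth $\phi_n\ge\chi_K$ tending to
zero in $W$. Let $\Phi:\RR\to[0,1]$ be smooth, with $\Phi(0)=0$ and $\Phi=1$ on
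$[1,\infty)$. By the chain rule \cite[Lemma~4.1]{PPP}, $\Phi(\phi_n)\to0$ in the norm in
\eqref{psi}. It suffices to take $\psi_j=\eta_j\Phi(\phi_{n_j})$, where $\eta_j$ is a
cut-off function for $K$ supported within distance $1/j$ of $K$, and $n_j$ is large.
Note that $K$ has Lebesgue measure zero.

Choose an increasing sequence $L_j\ge1+\|(\psi_j)_t\|_\infty+\|\nabla\psi_j\|_\infty$.
Let $h_0$ be odd, increasing and continuous, with $h_0(2^j)=(4^jL_j)^p$ for $j\ge1$.

\step{2}{Nonexistence.}
Suppose that $u$ is a solution, and that $|h(s)|\ge|h_0(s)|$ for large $|s|$. Let
$S_i=\{2^i<|u|\le2^{i+1}\}$. Since $h(u)\in L^1(Q)$, we have $|S_i|\le C(4^iL_i)^{-p}$
for large $i$. By \eqref{energy} and H\"older's inequality,
\begin{equation}\label{tail}
\int_{S_i}\big(|u|+|\nabla u|^{p-1}\big)\le C2^i|S_i|^{1/p}\le C2^{-i}L_i^{-1}.
\end{equation}
Test the equation with $\psi_j$, and write $u_j=T_{2^j}(u)$. Then
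\begin{multline*}
\Big|\int_Q\psi_j\,d\mu-\int_Qh(u)\psi_j\Big|
\le\Big|\int_Qu_j(\psi_j)_t\Big|+\int_Q|\nabla u_j|^{p-1}|\nabla\psi_j|\\
+L_j\sum_{i\ge j}\int_{S_i}\big(|u|+|\nabla u|^{p-1}\big).
\end{multline*}
The first two terms on the right are at most $C2^j4^{-j}$, by \eqref{energy} and
\eqref{psi}. The last is at most $C2^{-j}$ for large $j$, by \eqref{tail}. By dominated
convergence the left-hand side tends to $|\mu(K)|$. Hence $\mu(K)=0$, a contradiction.

The last assertion of the theorem follows from this and \cite[Theorem~1.3]{PPP}.
\end{proof}

\section{Extension to monotone operators}\label{s6}

Let $a(t,x,\xi)$ be a Carath\'eodory function, odd in $\xi$, such that
\begin{equation}\label{LL}
\begin{gathered}
a(t,x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad|a(t,x,\xi)|\le\beta|\xi|^{p-1},\\
[a(t,x,\xi)-a(t,x,\eta)]\cdot(\xi-\eta)>0\quad\text{for }\xi\ne\eta,
\end{gathered}
\end{equation}
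for a.e.\ $(t,x)$, where $\alpha,\beta>0$. Theorems~\ref{rep}--\ref{abs} remain true with
$\dive a(t,x,\nabla\,\cdot\,)$ in place of $\Delta_p$. Indeed, (F1)--(F3) and the
continuity theorem of \cite{DiB} hold in this class, and our proofs use only oddness and
\eqref{LL}. The one change is in Proposition~\ref{trunc}, where the rescaled operators
now depend on $n$. They satisfy \eqref{LL} with the same $\alpha$ and $\beta$, which is
all that the proof of Lemma~\ref{DG} requires. In particular, the distance
\eqref{formula} does not depend on the operator.

For these operators and diffuse data, renormalized solutions are unique when $h$ is
nondecreasing \cite[Theorem~5.2]{PPP}. Petitta and Porretta \cite{PP} extended the
notion of renormalized solution to all nonnegative measures, and proved existence for
$h=0$. When $\mu$ is concentrated on a set of zero capacity, their definition requires
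that $u\in L^1(Q)$, that $T_k(u)\in X_0$ for all $k>0$, and that
\begin{equation}\label{ren}
(T_k(u))_t-\dive a(t,x,\nabla T_k(u))=\nu^k,\qquad T_k(u)(0)=T_k(u_0)
\end{equation}
in the weak sense. Here the measures $\nu^k$ are nonnegative and
$\int\varphi\,d\nu^k\to\int\varphi\,d\mu$ for all $\varphi\in C(\overline Q)$.

We close by showing that such solutions need not be unique. The idea of using a norm
with flat faces comes from the nonuniqueness example for Green functions in metric
spaces of Bj\"orn, Bj\"orn, Eriksson-Bique and Zhou \cite{BBEZ}. The point of the
example below is that the operator is strictly monotone.

\begin{proposition}
Let $p=2$, $N\ge3$, $\Omega=B_1(0)$ and $\mu=dt\otimes\delta_0$. There exist an odd
function $a(x,\xi)$ satisfying \eqref{LL} and $0\le u_0\in L^1(\Omega)$ such that
$u_t-\dive a(x,\nabla u)=\mu$, with initial value $u_0$ and zero boundary values, has
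infinitely many renormalized solutions.
\end{proposition}

\begin{proof}
The set $(0,T)\times\{0\}$ has zero parabolic capacity, since a point has zero elliptic
capacity \cite{DPP}.

\step{1}{The operator.}
For $x\ne0$ write $r=|x|$ and $\xi=\xi^\parallel+\xi^\perp$, with $\xi^\parallel$
parallel and $\xi^\perp$ orthogonal to $x$. Let $n_x$ be the norm whose unit ball is the
closed $1$-neighborhood of the disc $\{\xi^\parallel=0,\ |\xi^\perp|\le1\}$. Then
$|\xi|/2\le n_x(\xi)\le|\xi|$, the function $n_x^2$ is of class $C^1$, and
$n_x(\xi)=|\xi^\parallel|$ when $|\xi^\perp|\le|\xi^\parallel|$. Put
\[
a(x,\xi)=\frac12\nabla_\xi\Big(n_x(\xi)^2+\frac{r^2}{N-1}|\xi^\perp|^2\Big).
\]
The function in parentheses is strictly convex in $\xi$. Indeed, if it were affine on a
segment, both $\xi^\perp$ and $n_x$ would be constant there. But the unit sphere of
$n_x$ contains no segment parallel to $x$. So \eqref{LL} holds with $\alpha=1/4$ and
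$\beta=2$. Moreover,
\begin{equation}\label{cone}
a(x,\xi)=\xi^\parallel+\frac{r^2}{N-1}\,\xi^\perp\qquad
\text{if }|\xi^\perp|\le|\xi^\parallel|.
\end{equation}

\step{2}{A family of solutions away from $x=0$.}
Let $\Gamma(t,x)$ be the Dirichlet heat kernel of $\Omega$ with pole at the origin. It is
positive, radial and nonincreasing in $r$. Set
\[
E(x)=\int_0^\infty\Gamma(s,x)\,ds=c_N(r^{2-N}-1),\qquad
\Psi(t,x)=\int_0^te^{-s}\Gamma(s,x)\,ds .
\]
For $x\ne0$ we have $\Psi_t-\Delta\Psi+\Psi=0$, $0\le\Psi\le E\le r|E_r|$ and
$|\Psi_r|\le|E_r|$. For $|c|\le1/2$ let
\[
u=E+c\,\Psi\,\frac{x_1}r .
\]
These functions are distinct, vanish on the lateral boundary, and all have the initial
value $u_0=E$. They satisfy $E/2\le u\le2E$, $|\nabla u|\le Cr^{1-N}$ and
\[
|(\nabla u)^\perp|\le\tfrac12|E_r|\le-u_r .
\]
Thus \eqref{cone} applies to $\nabla u$. Since $x_1/r$ is a spherical harmonic with
eigenvalue $N-1$, we get for $x\ne0$
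\[
u_t-\dive a(x,\nabla u)=-\Delta E+c\,(\Psi_t-\Delta\Psi+\Psi)\frac{x_1}r=0 .
\]

\step{3}{The renormalized formulation.}
The function $T_k(u)$ is Lipschitz, and $\{u=k\}$ is a smooth hypersurface because
$u_r<0$. Let $\nu^k\ge0$ be the measure
$a(x,\nabla u)\cdot\nabla u\,|\nabla u|^{-1}\,d\mathcal H^{N-1}dt$ on $\{u=k\}$.
Integration by parts gives, for $\varphi\in C_c^\infty([0,T]\times\Omega)$,
\[
\int_Q\varphi\,d\nu^k=\Big[\int_\Omega T_k(u)\varphi\,dx\Big]_0^T
-\int_QT_k(u)\varphi_t+\int_Qa(x,\nabla T_k(u))\cdot\nabla\varphi .
\]
This contains \eqref{ren}. As $k\to\infty$, the right-hand side tends to the same
expression with $u$ in place of $T_k(u)$. Integrating by parts outside a small ball
$B_r(0)$, we see that this limit equals
\[
\lim_{r\to0}\int_0^T\!\!\int_{\partial B_r}(-u_r)\varphi\,d\mathcal H^{N-1}dt
=\int_0^T\varphi(t,0)\,dt,
\]
because $-u_r>0$ and $\int_{\partial B_r}(-u_r)=\int_{\partial B_r}(-E_r)=1$. The supports
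of $\nu^k$ shrink to $[0,T]\times\{0\}$, so the convergence extends to all
$\varphi\in C(\overline Q)$.
\end{proof}

\end{document}
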